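# No Coloring Dichotomy for Finitely Many Forbidden Subgraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, unless P = NP, graph coloring has no complexity dichotomy on the classes defined by finitely many forbidden induced subgraphs, and that its polynomial cases cannot be recognized by an algorithm. In fact, every problem in NP is polynomial-time equivalent to 3-coloring on such a class, and only one of the forbidden graphs needs to depend on the problem. The same holds for forbidden subgraphs, for every fixed number of colors greater than three, and for the chromatic number. For a suitable fixed number of colors, every problem in NP is also realized on a finitely defined class of $P_6$-free graphs. The proof has three parts. First, we describe computations by formulas that become satisfiable when any clause is lost. Second, we show that every other connected formula with the same local structure is satisfiable. Third, we turn formulas into graphs, using an encoding in the sense of Schweitzer for the $P_6$-free case.

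## 1 Introduction

The *coloring* problem takes a graph $G$ and an integer $k$ and asks for a proper coloring of $G$ with $k$ colors. When $k$ is fixed, we speak of *$k$-coloring*. For a set $\mathcal F$ of graphs, a graph is *$\mathcal F$-free* if it has no induced subgraph in $\mathcal F$, and *$\mathcal F$-subgraph-free* if it has no subgraph in $\mathcal F$.

Král', Kratochvíl, Tuza and Woeginger [14] proved that, with one forbidden induced subgraph, coloring is always polynomial-time solvable or NP-complete. They also began the classification for several forbidden graphs, which has since grown into a large research program [6]. With infinitely many forbidden graphs one expects intermediate complexity by diagonalization, as in [18]. The general question behind the program therefore concerns finite sets.

**Question 1.** Is coloring, or $k$-coloring, of $\mathcal F$-free graphs polynomial-time solvable or NP-complete for every finite set $\mathcal F$? Is there an algorithm that recognizes the polynomial cases from $\mathcal F$?

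To our knowledge both parts have been open, for induced subgraphs as well as for subgraphs. We show that every complexity in NP occurs.

**Theorem 2.** *For every $k\ge3$ there is a finite set $\mathcal F_k$ of graphs with the following property. For every language $\Lambda\in\mathrm{NP}$ there is a graph $H$ such that $\Lambda$ is polynomial-time equivalent to $k$-coloring of $(\mathcal F_k\cup\{H\})$-free graphs, and to $k$-coloring of $(\mathcal F_k\cup\{H\})$-subgraph-free graphs. For $k=3$ it is also equivalent to coloring on both classes. The graph $H$ can be computed from a nondeterministic machine for $\Lambda$ and a polynomial bound on its running time.*

For example, on some such class 3-coloring is exactly as hard as factoring.

**Corollary 3.** *If $\mathrm P\ne\mathrm{NP}$, both parts of Question 1 have a negative answer, for coloring and for $k$-coloring with any $k\geq 3$. This holds for induced subgraphs and for subgraphs, even when $|\mathcal F|$ is bounded by a suitable constant.*

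Much of the work on $k$-coloring concerns graphs without long induced paths. This restriction does not restore a dichotomy.

**Theorem 4.** *There is an integer $k$ such that every language in NP is polynomial-time equivalent to $k$-coloring of $\mathcal F$-free graphs for some finite set $\mathcal F$ that contains $P_6$.*

Unless P = NP, the path cannot be shortened, because $k$-coloring of $P_5$-free graphs is polynomial-time solvable for every $k$ [9].

*Contribution.* Our $P_6$-free construction uses the encodings that Schweitzer [20] introduced for the isomorphism problem. An encoding blows up a finite template and allows a controlled number of exceptional adjacencies. He shows that a given class is hard by checking that none of its forbidden graphs can be encoded, and he recovers the template labels from the unlabeled graph. In both of our constructions we fix a family of encoded graphs and forbid all small graphs that do not occur in it.

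The lower bound is then immediate. The upper bound is the difficulty, since the resulting class also contains all graphs that merely look like parts of our graphs locally. Ordinarily some of these form NP-hard instances, whatever the intended family is.

We overcome this in three steps. We make the intended instances fragile, so that any damage turns them into yes-instances. We arrange their constraints along a path whose undamaged initial part has a forced shape. Finally, we choose encodings whose labels can still be recovered after arbitrary deletions. As in [20], the labels are recovered from degrees in one case and from a bounded set of representatives in the other.

*Related work.* The survey [6] collects the known cases. Sets of graphs on four vertices are studied in [17], and forbidden subgraphs in [7]. On $P_6$-free graphs, 4-coloring is polynomial-time solvable [2] and 5-coloring is NP-complete [10]. Coloring problems can have a continuum of boundary classes [13], but this excludes neither a dichotomy nor an effective criterion.

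For finitely many forbidden subgraphs, dichotomies do hold for graph isomorphism [18] and for the many problems covered by [12]. There is also a dichotomy for homomorphism problems whose inputs are required to map to a fixed digraph [8].

The closest earlier results are due to Feder and Vardi [3] and to Kun and Nešetřil [15]. They show that problems defined by forbidden *colored* patterns realize all of NP, and our use of a locally checked computation table follows [3]. In those results the coloring rules are designed for the language at hand. Here the problem is ordinary coloring and only its inputs are restricted.

Instances that become solvable after any deletion appear in the work on minimal unsatisfiability and uncolorability [1, 19]. We need such instances with a bounded local description. Splitting a bit into two shares is a standard device for private circuits [11]. Our sparse gadgets are Gallai trees [4], and the variable gadget of our dense encoding is taken from Huang [10].

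*Structure of the paper.* After the preliminaries (Section 2), we construct fragile formulas (Section 3) and analyze the formulas that resemble them locally (Section 4). We then give a sparse encoding (Section 5) and a dense one (Section 6). The main results are assembled in Section 7.

## 2 Preliminaries

Graphs are finite and simple. We write $P_t$ and $K_t$ for the path and the clique on $t$ vertices. The *$k$-core* of a graph is obtained by repeatedly deleting vertices of degree less than $k$. A graph is $k$-colorable if and only if its $k$-core is.

Polynomial-time equivalence refers to Turing reductions. Our reductions to coloring problems are many-one reductions.

An *encoding* consists of a finite set $J$ of labels and a symmetric map $L\colon J\times J\to\{A,N\}$, standing for adjacent and non-adjacent. In a graph labeled by $J$, a pair of vertices is *exceptional* if its adjacency disagrees with $L$. A family of labeled graphs is *encoded by* $(J,L)$ if the number of exceptional pairs at a vertex is bounded. This is the case of the definition in [20] in which all bounds are finite.

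Formulas are in conjunctive normal form and are *typed*. A clause consists of a type, from a finite set specified in Section 3, and a tuple of distinct variables. The type determines the length of the tuple and the signs of the literals. A formula is a finite set of clauses. It is *connected* if its variable-clause incidence graph is connected. An *embedding* of formulas is an injective map on variables that takes clauses to clauses, preserving types and positions.

We fix a standard enumeration of nondeterministic one-tape machines in which each machine occurs infinitely often. Let $\Lambda_e$ be the set of words $w\in\{0,1\}^*$ that the $e$-th machine accepts within $(|w|+2)^e$ steps. Every language in NP equals some $\Lambda_e$, and $e$ can be computed from a machine and a time bound.

Let $\langle e,w\rangle$ be the word $\square^{e-1}{*}\,w$, padded with blanks $\square$ to length $(|w|+2)^e$. The language
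$$U=\{\langle e,w\rangle : e\geq 1,\ w\in\Lambda_e\}$$
is accepted nondeterministically in simultaneous polynomial time and linear space.

We may assume that the accepting machine $\mathcal M$ stays on its input and sweeps over it, alternately from left to right and from right to left. Each sweep makes one step at each position. A step may depend on the direction and on whether the head is at an end. A counter on a separate track delays acceptance until a fixed time. Thus there is a polynomially bounded, polynomial-time computable function $T\ge2$ such that

$$\mathcal M\text{ can be in its accepting state after }m\text{ sweeps on }u
\iff u\in U\text{ and }m\ge T(|u|). \tag{1}$$

## 3 Fragile formulas

Let $u\in\{0,1,\square,*\}^n$ with $n\ge2$, and let $m\ge2$. A *cell* is a pair $(i,j)$ with $1\le i\le n$ and $1\le j\le m$. We order the cells row by row, with odd rows running from left to right and even rows from right to left. For a cell $c$, let $c^-$ be its predecessor and $c^\downarrow$ the cell in the same column of the previous row.

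The *kind* of $(i,j)$ records the parities of $i$ and $j$ and which of the equations $i=1$, $i=n$, $j=1$, $j=m$ hold.

Each cell $c$ has Boolean variables $a_c,b_c,g_c,r_c,x_c,y_c$. It also has tuples $q_c$ and $\sigma_c$ of Boolean variables, which code a state and a tape symbol of $\mathcal M$. We impose three constraints.

- $X_c$: We have $a_c=a_{c^-}$. Moreover $x_c=a_c$ if $g_c=1$, and $x_c=r_c$ otherwise.
- $Y_c$: We have $b_c=b_{c^-}$. Moreover $y_c=b_c$ if $g_c=1$, and $y_c=r_c$ otherwise.
- $S_c$: Either $x_c\ne y_c$, or $(q_{c^-},\sigma_{c^\downarrow})\to(q_c,\sigma_c)$ is a step of $\mathcal M$.

In the first cell the equations involving $c^-$ are omitted, and $q_{c^-}$ is replaced by the initial state. In the first row $\sigma_{c^\downarrow}$ is replaced by the input letter. In the last cell the step must end in the accepting state, and there is one further constraint.

- $Z$: We have $a_c=b_c$.

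List the constraints as $R_1,\dots,R_p$, following the order of the cells and the order $X,Y,S,Z$ within a cell.

The computation is switched off when the $a$-variables differ from the $b$-variables. The point of the construction is that no single constraint other than $Z$ can detect this.

**Lemma 5.**

1. *The constraints have a common solution if and only if $u\in U$ and $m\ge T(n)$.*
2. *If $i<p$, every assignment $\alpha$ to the variables of $R_i$ extends to a solution of $R_1,\dots,R_{i-1}$. For $i=p$ this holds for every $\alpha$ that violates $Z$.*

*Proof.* In a common solution we have $a_c=b_c$, and hence $x_c=y_c$, for all $c$. The constraints $S_c$ then describe an accepting computation. Conversely, an accepting computation gives a solution when all other variables are set to 0. Part 1 now follows from (1).

For Part 2, let $c$ be the cell of $R_i$. We will choose bits $a\ne b$ and set
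$$a_d=x_d=a,\qquad b_d=y_d=b,\qquad g_d=1$$
in all cells $d$ before $c$. This satisfies their constraints, whatever the values of $q_d$, $\sigma_d$ and $r_d$ are.

If $R_i=X_c$, choose $a$ to agree with $\alpha$ on $a_{c^-}$, if that variable exists.

If $R_i=Y_c$, choose $b$ in the same way. Put $a_c=a$, and give $x_c$ the value that $X_c$ demands for the prescribed $g_c$ and $r_c$.

If $R_i=S_c$, put $a_c=a$ and $b_c=b$. When $\alpha(x_c)\ne\alpha(y_c)$, choose $a=\alpha(x_c)$ and $g_c=1$. Otherwise choose $g_c=0$ and $r_c=\alpha(x_c)$. The values prescribed for $q_{c^-}$ and $\sigma_{c^\downarrow}$ do not affect the earlier constraints.

If $R_i=Z$, then $\alpha$ prescribes $a\ne b$, and we treat $c$ like the earlier cells. ∎

We now add *chain variables* $t_1,\dots,t_{p-1}$. For each pair $(i,\alpha)$ covered by Lemma 5(2), let $D_{i,\alpha}$ be the disjunction of literals saying that the variables of $R_i$ do not take the values $\alpha$. Define
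$$
C_{i,\alpha}=\begin{cases}
D_{i,\alpha}\vee t_{i-1}\vee\neg t_i&\text{if }\alpha\text{ satisfies }R_i,\\
D_{i,\alpha}\vee t_{i-1}&\text{otherwise,}
\end{cases}
$$
where $t_0$ is omitted. We call $t_{i-1}$ the *incoming* and $t_i$ the *outgoing* variable. Let $\Phi(u,m)$ consist of all these clauses.

**Lemma 6.** *The formula $\Phi(u,m)$ is satisfiable if and only if $u\in U$ and $m\ge T(n)$. For every clause $C_{i,\alpha}$ there is an assignment that falsifies only this clause and in which $t_j$ is true exactly for $j\ge i$.*

*Proof.* By induction on $i$, a satisfying assignment satisfies $R_i$ and, for $i<p$, makes $t_i$ false. Conversely, a solution of the constraints satisfies the formula when all chain variables are false. So the first statement follows from Lemma 5(1).

For the second, extend $\alpha$ by Lemma 5(2) and set the chain variables as stated. For $j<i$ the clauses of $R_j$ hold because $R_j$ is satisfied and $t_j$ is false. For $j>i$ they hold because $t_{j-1}$ is true. Among the clauses of $R_i$, exactly $C_{i,\alpha}$ fails. ∎

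The *type* of $C_{i,\alpha}$ records $\alpha$, the name $X$, $Y$, $S$ or $Z$ of the constraint, and the kind of its cell. In the first row, the type of an $S$-clause also records the input letter, and the type of a $Y$-clause records whether this letter is $*$. There are finitely many types, and each variable occurs in a bounded number of clauses.

A clause *introduces* those of its variables that occur in no clause of an earlier constraint. Its type determines which positions hold introduced variables and which hold chain variables. We use two properties.

**(P1)** Two clauses of $\Phi(u,m)$ that introduce a common variable, or that have the same incoming variable, belong to the same constraint.

**(P2)** An embedding of a connected subformula of $\Phi(u,m)$ into $\Phi(u',m')$ moves the cells of all clauses by one translation.

The first is immediate. For the second, the type of a clause and a position in it determine the offset to the cell in which that variable is introduced. Two clauses with a common variable are therefore moved by the same vector.

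A single subformula selects the language. Let $\Theta_e$ consist of the clauses for the all-zero assignments of
$$X_{(1,1)},\dots,X_{(e,1)},\ Y_{(e,1)}$$
in $\Phi(\square^{e+1},2)$. This formula is connected. Call $(u,m)$ *$e$-admissible* if $\Theta_e$ does not embed into $\Phi(u,m)$.

**Lemma 7.** *For fixed $e$, satisfiability of the formulas $\Phi(u,m)$ with $(u,m)$ $e$-admissible is polynomial-time equivalent to $\Lambda_e$.*

*Proof.* The first cell is the only cell of its kind, so by (P2) an embedding of $\Theta_e$ fixes all cells. Comparing types shows that $(u,m)$ is admissible exactly when $|u|\le e$ or $u_e=*$.

Given $w$, put $u=\langle e,w\rangle$ and $m=T(|u|)$. This pair is admissible, and $\Phi(u,m)$ is satisfiable if and only if $w\in\Lambda_e$.

Conversely, by Lemma 6 it suffices to decide whether $u\in U$. The finitely many words with $|u|\le e$ are handled by a table. A word with $u_e=*$ lies in $U$ if and only if it equals $\langle e,w\rangle$ for some $w\in\Lambda_e$. ∎

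## 4 Locally correct formulas

Let $\ell$ be one more than the maximum number of clauses in a $3\times3$ block of cells.

**Definition 1.** A formula is *locally correct* if each of its connected subformulas with at most $\ell$ clauses embeds into some $\Phi(u,m)$.

A locally correct formula can have many starting points and holes, and it need not embed into any $\Phi(u,m)$. Nevertheless, it yields no new unsatisfiable instances.

**Lemma 8.** *Every connected, locally correct formula $\Psi$ is satisfiable or isomorphic to some $\Phi(u,m)$. The latter can be tested, and $u$ and $m$ found, in polynomial time.*

*Proof.* A *start clause* is a clause whose type belongs to $R_1$. By embedding two start clauses together, we see that they are either variable-disjoint or clauses of the same copy of $R_1$. Let $E_1$ be a maximal set of start clauses that share variables.

Suppose $E_i$ contains all clauses of a copy of a constraint other than $Z$. Then let $E_{i+1}$ be the set of clauses of $\Psi$ whose incoming variable is the outgoing variable of $E_i$. Otherwise stop. We call $E_1\cup E_2\cup\cdots$ a *run*. Its last set may be empty.

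*Claim 1.* For each $i$ there are $u,m$ such that $E_1\cup\dots\cup E_i$ is isomorphic to a subformula of $\Phi(u,m)$, where $E_j$ corresponds to all clauses of $R_j$ for $j<i$ and $E_i$ corresponds to some clauses of $R_i$.

This holds for $i=1$. Let $i>1$, and place the earlier clauses in their cells by induction. The types in $E_{i-1}$ determine the position $c$ of the next constraint. If $E_i$ is empty, there is nothing to prove, so let $C\in E_i$.

Consider $C$ together with the earlier clauses of the run in the $3\times3$ block centered at $c$. This subformula is connected, because horizontally adjacent cells are consecutive and vertically adjacent cells share a tape symbol. It therefore embeds into some $\Phi(u',m')$. By (P2) the earlier clauses are translated, and $C$ is mapped into the constraint that follows the image of $E_{i-1}$.

Every variable that this constraint does not introduce is introduced in its own cell, in the predecessor or in the cell below. The clauses that introduce these variables are images of clauses of the run. Since the embedding is injective, $C$ contains the correct earlier variables.

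Its type is also correct, after an adjustment of $u$ and $m$. Indeed, only three data can be left open by the earlier clauses in $c$, $c^-$ and $c^\downarrow$:

- the current letter in the first row;
- whether the first row ends at $c$;
- whether a newly begun row is the last one.

Each can be accommodated without changing the earlier clauses.

Suppose a variable introduced by $C$ occurs earlier in the run. Then it is also introduced by a clause of some $E_j$ with $j<i$. Embedding these two clauses and applying (P1) shows that they have the same incoming variable. This is impossible by the induction hypothesis.

Finally, any two clauses of $E_i$ embed together and, by (P1), into the same constraint. So their types differ only in $\alpha$, and they have the same variables in corresponding positions. This proves the claim.

*Claim 2.* Distinct runs have no common variable.

By Claim 1, a common variable is introduced by a clause of each run. By (P1), these are either start clauses with a common variable, or they have the same incoming variable. In the first case the runs coincide. In the second case we have a common variable introduced one step earlier, and we repeat the argument. This proves the claim.

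Suppose first that some run is a whole formula $\Phi(u,m)$. Let $C$ be a clause of $\Psi$ that contains a variable introduced in a cell $c$ of this run. Embed $C$ together with all clauses of the run in the $3\times3$ block centered at $c$. The block is translated and kinds are preserved. Hence every clause in the image of $c$ or in a neighboring cell is the image of a clause of the run. The image of $C$ is such a clause, so $C$ belongs to the run. As $\Psi$ is connected, it equals this run.

Otherwise every run ends with a set $E_i$ that lacks some clause $C_{i,\alpha}$. Assign the variables of the run as in Lemma 6 for that clause. By Claim 2 this can be done for all runs simultaneously. Set all remaining variables to true.

All clauses in runs are now satisfied. A clause outside the runs is not a start clause, so it contains an incoming variable positively. If this variable occurs in a run, then by local correctness it is a chain variable of that run. It is not one of the false variables $t_1,\dots,t_{i-1}$, since every clause with such an incoming variable belongs to the run. Hence it is true, and $\Psi$ is satisfiable.

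The runs can be followed in polynomial time, and $u$ and $m$ can be read off the types. ∎

## 5 A sparse encoding

Fix $k\ge3$. We represent each variable by an ordered pair of non-adjacent vertices, its *terminals*. The variable is true when its terminals have the same color.

A *probe* is a graph with a root and a multiset of leaves, defined recursively. A terminal is a probe and is its own root and leaf. Given $k-1$ probes that are disjoint except for terminals, take a new $K_k$ and join $k-1$ of its vertices to their roots, one to each. The remaining vertex is the new root, and the leaves are those of the given probes. The number of leaves can be any number of the form $1+z(k-2)$ with $z\geq 0$.

**Lemma 9.** *Fix a $k$-coloring of the terminals. If all leaves of a probe have the same color, the coloring extends to the probe and the root necessarily gets that color. Otherwise the root can get every color.*

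*Proof.* We use induction. If all $k-1$ old roots are forced to one color, then only the new root can take that color in the new clique.

Otherwise the old roots can be colored so that they are not all alike. Prescribe any color for the new root. We must distribute the other $k-1$ colors among $k-1$ vertices. Each vertex excludes at most one of them, and no color is excluded by all. Hall's condition is therefore satisfied. ∎

A *pattern* of a clause is a partition of its terminals into at most $k$ classes which, read as color classes, falsify the clause.

For a pattern with $j$ classes we build a *gadget*. Take a central clique of size $k-j+1$. Join each of its vertices to the roots of $j$ new probes, one for each class. The leaves of such a probe are the terminals of its class, each with positive multiplicity.

The non-terminal vertices of a gadget are its *inner* vertices. They have degree exactly $k$ and induce a connected graph. We choose the multiplicities so that the number of edges between a terminal and the inner vertices exceeds $k$, and determines the type of the clause, the pattern and the position of the terminal. This is possible because there are only finitely many such triples.

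**Lemma 10.** *A $k$-coloring of the terminals extends to the gadget if and only if its color classes do not form the pattern.*

*Proof.* If they form the pattern, only $k-j$ colors remain for the central clique.

If all classes are monochromatic and two have the same color, at least $k-j+1$ colors remain.

If some class is not monochromatic, first color the roots for the other classes, using one color per class. Then color the central clique. The remaining roots can take any color by Lemma 9. ∎

For a formula $\Psi$, let $G_k(\Psi)$ consist of the terminals and one gadget for every clause and each of its patterns. By Lemma 10, this graph is $k$-colorable if and only if $\Psi$ is satisfiable.

Write $G_k(u,m)$ for $G_k(\Phi(u,m))$. These graphs are encoded with $L$ constantly $N$, using one label for the terminals and one for each inner vertex of each of the finitely many gadgets. Let $\Delta$ bound their degrees, let $s$ bound the order of a gadget, and put $\rho=(\ell+2)s$. Choose $h\ge\Delta+2$ so that every ball of radius $\rho$ in a graph of maximum degree $\Delta$ has at most $h$ vertices.

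**Definition 2.** The set $\mathcal F_k$ consists of all connected graphs on at most $h$ vertices that are not subgraphs of any $G_k(u,m)$.

This set is closed under adding edges. Being $\mathcal F_k$-free is therefore the same as being $\mathcal F_k$-subgraph-free.

**Lemma 11.** *Let $G$ be a connected $\mathcal F_k$-free graph of minimum degree at least $k$. In polynomial time one can find a connected, locally correct formula $\Psi$ such that $G$ arises from $G_k(\Psi)$ by deleting the inner vertices of some gadgets.*

*Proof.* The star with $\Delta+1$ leaves is forbidden, so $G$ has maximum degree at most $\Delta$. Hence each ball of radius $\rho$ has an embedding $\psi$, as a subgraph, into some $G_k(u,m)$.

Let $v$ have distance at most $\rho-s$ from the center, and suppose $\psi(v)$ is an inner vertex. Since $v$ has degree at least $k$, its degree is exactly $k$, and all edges at $\psi(v)$ are images of edges at $v$. Repeating this along the connected inner part shows that the entire gadget lies in the image.

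Now let $v$ have distance less than $\rho-s$ from the center, and suppose $\psi(v)$ is a terminal. A neighbor of $v$ is mapped to an inner vertex. Its entire gadget lies in the image, so $v$ has degree greater than $k$.

Thus degrees distinguish inner vertices from terminals, independently of $\psi$. The terminals are pairwise non-adjacent, and each component of the degree-$k$ vertices forms a gadget with its neighbors. Counting edges reveals its type, its pattern and the positions of its terminals.

Two gadgets with a common terminal embed together. Hence they agree on the partner of that terminal and on the order of the pair. For the same reason, no two gadgets have the same type, pattern and terminals. Let $\Psi$ have these pairs as variables, and let its clauses be those for which at least one gadget is present.

For a connected subformula with at most $\ell$ clauses, choose one gadget per clause. Their union lies within distance $\ell s$ of any of its vertices. An embedding of the surrounding ball gives an embedding of the subformula. So $\Psi$ is locally correct. ∎

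**Theorem 12.** *Every component of the $k$-core of an $\mathcal F_k$-free graph is $k$-colorable or isomorphic to some $G_k(u,m)$. The latter can be tested, and $u$ and $m$ found, in polynomial time. Moreover, every $\mathcal F_k$-free graph is $(k+1)$-colorable.*

*Proof.* Apply Lemma 11 to a component $G$. If $\Psi$ is not of the form $\Phi(u,m)$, it is satisfiable by Lemma 8, and $G$ is $k$-colorable.

Suppose $\Psi\cong\Phi(u,m)$, but the gadget for a clause $C$ and a pattern $\pi$ is missing. By Lemma 6 some assignment falsifies only $C$. Color the terminals of $C$ according to $\pi$. This agrees with the assignment, since a clause has only one falsifying assignment of its variables. Color all other terminals according to the assignment. By Lemma 10 the coloring extends to every gadget that is present.

The only remaining case is $G\cong G_k(u,m)$. Lemmas 8 and 11 detect it in polynomial time.

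For the last statement, give all terminals one color. Then greedily color the inner vertices and, in reverse order of deletion, the vertices outside the core. ∎

## 6 A dense encoding

To destroy long induced paths, we now use an encoding in which most pairs of labels are adjacent.

The *sort* of a variable of $\Phi(u,m)$ is its name within its cell $(i,j)$, together with the parity of $i+j$. Here the bits of $q_c$ and $\sigma_c$, and the three chain variables introduced in $c$, all have different names. The variables of a clause have distinct sorts.

Replace each clause $C$ by a *main clause* $C\vee z_C$ and a *guard* $\neg z_C$. The variable $z_C$ is new, and its sort is the type of $C$. Let $\Sigma$ be the finite set of all sorts, and in this section put $k=2|\Sigma|$.

The graph $G^*(u,m)$ is built from this formula as follows.

- For each variable $z$, take a *triple* $z^+,z^-,z^0$ of vertices of its sort, with the single edge $z^+z^-$.
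- For each clause, take a *clause vertex*. Join it to $z^+$ and $z^0$ for each literal $z$, and to $z^-$ and $z^0$ for each literal $\neg z$.
- For each clause and each sort not occurring in it, add a new *filler* edge of that sort. Join both ends to the clause vertex.
- Join any two vertices that have different sorts. Clause vertices have no sort.

These graphs are encoded with $J=\Sigma\cup\{\text{clause}\}$, where $L$ equals $A$ exactly on pairs of distinct sorts. Every clause vertex has degree $k$.

**Lemma 13.** *The graph $G^*(u,m)$ is $P_6$-free. It is $k$-colorable if and only if $\Phi(u,m)$ is satisfiable.*

*Proof.* Every sort contains an edge, so a $k$-coloring gives each sort exactly two colors of its own. Call $z$ true if $z^+$ and $z^0$ have the same color. A clause vertex has a free color exactly when one of its literals is true. This proves the second statement.

The non-clause vertices induce a join of graphs of maximum degree one, which is $P_4$-free. An induced path with no clause vertex in its interior therefore has at most five vertices.

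If an interior vertex is a clause vertex, its two neighbors on the path are non-adjacent. They are thus $z^0$ and one of $z^+,z^-$ for some variable $z$. A vertex of another sort is adjacent to both and cannot lie on the path. So the path consists of vertices of this triple and clause vertices adjacent to $z^0$. It again has at most five vertices. ∎

Fix $e$. We call $G^*(u,m)$ *admissible* if $(u,m)$ is $e$-admissible. In the rest of this section, embeddings of graphs are induced embeddings into admissible graphs.

**Lemma 14.** *For every $r$ there is an $h$ with the following property. Suppose $G$ contains $K_{k+2,k+2}$ as a subgraph, and every set of at most $h$ vertices of $G$ embeds. Then there is a labeling $\phi\colon V(G)\to J$ such that every set of at most $r$ vertices has a label-preserving embedding. It can be found in polynomial time.*

*Proof.* Let $B$ be the vertex set of the biclique, and consider an embedding of a set containing $B$. No vertex of $B$ becomes a clause vertex, since its degree is too large. Each vertex has at most one neighbor of its own sort. So for every sort, at least $k+1$ vertices of $B$ have a different sort.

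Consequently a vertex receives a sort exactly when it has more than $k$ neighbors in $B$. Let $W$ be the set of these vertices, and let $Q$ be a maximal clique in $G[W]$. For $h$ large enough we have $|Q|\le k$. Each vertex of $W\setminus Q$ has a non-neighbor in $Q$, and the two must receive the same sort.

Thus, in an embedding of a set containing $B\cup Q$, the labels on $Q$ determine all labels. This gives at most $|\Sigma|^k$ candidates for $\phi$. If each candidate failed on some set of at most $r$ vertices, the union of these sets with $B\cup Q$ would not embed. Choose $h$ larger than the possible size of this union. The candidates can be checked against a finite table. ∎

**Lemma 15.** *There is an $h\ge6$ such that $k$-coloring reduces to $\Lambda_e$ in polynomial time on the graphs in which every set of at most $h$ vertices embeds.*

*Proof.* Such a graph $G$ is $P_6$-free. By a theorem of Galvin, Rival and Sands [5], graphs with no induced $P_6$ and no $K_{k+2,k+2}$ subgraph have paths of bounded length only. They thus have bounded treewidth and can be colored in polynomial time.

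Otherwise apply Lemma 14. The argument below embeds only sets of bounded size, and we let $r$ be the largest such size.

Under $\phi$, distinct sorts are completely joined and each sort induces a graph of maximum degree one. The clause vertices are independent and have at most two neighbors of each sort. Every vertex has boundedly many clause neighbors.

If some sort contains no edge, one color is left over for the clause vertices, and $G$ is $k$-colorable. So assume that every sort contains an edge. Each $k$-coloring then gives every sort two colors of its own.

Delete the clause vertices of degree less than $k$. Each remaining one has two neighbors of every sort. The sorts in which these neighbors are non-adjacent reveal its type and whether it is a main clause or a guard.

Within a sort, relate two vertices if they are adjacent or have a common clause neighbor. Call the components of this relation *clusters*. A cluster has at most three vertices, since four vertices connected in this way do not embed together with the connecting clause vertices. When a cluster is embedded with its clause neighbors and their neighbors, it lies in one triple or one filler edge.

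A *variable* is a cluster that contains two non-adjacent neighbors of a clause vertex. Under such an embedding it lies in a triple and covers $z^0$. Its proper 2-colorings are restrictions of those of the triple. They therefore represent the two truth values, and they act on the neighboring clause vertices with the signs prescribed by their types.

We have obtained a formula that is satisfiable if and only if $G$ is $k$-colorable. Each variable $z_C$ occurs in at most one main clause and at most one guard. If one of the two is absent, the other can be discarded. If both are present, replace them by $C$. Let $\Psi$ be the resulting typed formula.

Consider at most $\max(\ell,e+1)$ clauses of $\Psi$. Embed their vertices and all adjacent clusters, together with the clause neighbors of these clusters and the neighbors of those. Types are preserved. Distinct variables are mapped into distinct triples, because each covers the vertex $z^0$ of its triple. So these clauses embed into an admissible formula.

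Hence $\Psi$ is locally correct and does not contain $\Theta_e$. By Lemma 8, each of its components is satisfiable or is an admissible formula $\Phi(u,m)$. The latter components can be found in polynomial time and are decided by Lemma 7. ∎

## 7 Proofs of the main results

*Proof of Theorem 2.* Compute $e$ with $\Lambda=\Lambda_e$, and put $H=G_k(\Theta_e)$.

If $\Theta_e$ embeds into $\Phi(u,m)$, then $H$ is an induced subgraph of $G_k(u,m)$. Conversely, suppose $H$ is a subgraph of $G_k(u,m)$. Since $H$ has minimum degree $k$, the degree argument of Lemma 11 shows that its gadgets are mapped onto gadgets, preserving types and positions. So $\Theta_e$ embeds into $\Phi(u,m)$.

It follows that $G_k(u,m)$ belongs to both classes of the theorem when $(u,m)$ is $e$-admissible, and to neither otherwise. By Lemmas 7 and 10, $\Lambda$ reduces to $k$-coloring on both classes.

Now let $G$ belong to either class. By Theorem 12, it suffices to decide $k$-colorability for those components of its $k$-core that have the form $G_k(u,m)$. They are induced subgraphs of $G$, so the pairs $(u,m)$ are admissible. Lemma 7 reduces these instances to $\Lambda$.

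For $k=3$, all graphs in the two classes are 4-colorable by Theorem 12. Since 2-colorability can be tested in polynomial time, coloring is equivalent to 3-coloring on them. ∎

*Proof of Corollary 3.* By Ladner's theorem [16], if $\mathrm P\ne\mathrm{NP}$ then some language in NP is neither in P nor NP-hard under Turing reductions. Theorem 2 transfers this property to the coloring problems.

For a Turing machine $M$, let $\Lambda^M$ be the set of satisfiable Boolean formulas $w$ such that $M$ halts on the empty tape within $|w|$ steps. The corresponding graph $H$ can be computed from $M$. If $M$ does not halt, $\Lambda^M$ is empty and the coloring problem is polynomial-time solvable. If $M$ halts, $\Lambda^M$ differs from SAT in finitely many words and the coloring problem is NP-complete. Recognizing the polynomial cases would therefore decide the halting problem.

All forbidden sets used here have at most $|\mathcal F_k|+1$ members. ∎

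*Proof of Theorem 4.* Let $k$ be as in Section 6. It depends only on the fixed machine $\mathcal M$. Given $\Lambda=\Lambda_e$, take $h$ from Lemma 15. Let $\mathcal F$ consist of all graphs on at most $h$ vertices that are not induced subgraphs of any admissible $G^*(u,m)$.

By Lemma 13, this set contains $P_6$. Lemmas 7 and 13 reduce $\Lambda$ to $k$-coloring of $\mathcal F$-free graphs, and Lemma 15 gives the converse reduction. ∎

## 8 Conclusion

Unless P = NP, the classification of coloring into polynomial and NP-complete cases breaks down at some fixed number of forbidden graphs. Our sets $\mathcal F_k$ are very large, and the results say nothing about two forbidden graphs. It would be interesting to know the least number for which intermediate complexity or undecidability appears.

The number of colors in Theorem 4 is also large. By [2] it cannot be less than five, unless P = NP. We do not know whether five colors suffice.
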